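\documentclass[12pt]{article}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\RF}{RF}
\DeclareMathOperator{\LL}{L}
\DeclareMathOperator{\HH}{H}

\newcommand{\nid}{\noindent}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

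\begin{document}

\title{\textbf{Chebyshev's theorem and least common multiples in free groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\nid We estimate the length of the least common multiple of a small cancellation set in a free group. For elements of lengths $\ell_1,\dots,\ell_k$, this length is comparable to $(\sum_i\sqrt{\ell_i})^2$. For generic sets it is asymptotic to the length of the best iterated commutator. We deduce a free group version of Chebyshev's estimate for $\lcm(1,\dots,n)$. We also show that common multiples of small cancellation lists of powers of short words cannot improve the exponent $3/2$ in the lower bound for residual finiteness growth. The main tool is a form of Kraft's inequality for Lie polynomials.
\end{abstract}

\nid keywords: \emph{least common multiple, residual finiteness, small cancellation}\smallskip

\nid MSC code: 20E05, 20E26, 20F06

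\section{Introduction and main results}

\nid Behind Bertrand's postulate lies an estimate for a least common multiple. Chebyshev showed that $\log\lcm(1,\dots,n)$ is bounded above and below by constant multiples of $n$. The same estimate measures how well $\Z$ is approximated by its finite quotients, because $\lcm(1,\dots,n)$ is the smallest positive integer that vanishes in every quotient of order at most $n$.\smallskip

\nid Bou-Rabee and McReynolds carried both ideas over to groups. Throughout, $\Gamma$ is a free group of finite rank at least two with a fixed basis, $\norm{\cdot}$ is word length, and $\ncl{R}$ is the normal closure of $R$. The \emph{normal divisibility function} $\D^\lhd_\Gamma(w)$ is the order of the smallest finite quotient in which $w$ survives \cite{Bou,BM1}. Its maximum on the nontrivial elements of length at most $n$ is the \emph{residual finiteness growth} $\RF_\Gamma(n)$. Following \cite{BM2}, a \emph{common multiple} of a finite set $R$ of nontrivial elements is a nontrivial element of
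\[ \bigcap_{r\in R}\ncl{r}. \]
We write $\LL(R)$ for the least length of a common multiple. A quotient that kills one member of $R$ kills every common multiple, so short common multiples force $\RF_\Gamma$ to be large.\smallskip

\nid Iterated commutators give $\LL(R)=O(k^2\ell)$ for $k$ elements of length at most $\ell$. This construction underlies the successive lower bounds for $\RF_\Gamma$ in \cite{BM2,KM,Thom,BT}, and the short laws for finite simple groups in \cite{Hadad,KT}. Up to logarithmic factors, the best lower bound for $\RF_\Gamma(n)$ is $n^{3/2}$, due to Bradford and Thom \cite{BT}. The best upper bound is Bou-Rabee's $n^3$ \cite{Bou}. The exponents differ by a factor of two, and the commutator construction squares $k$. This suggests two questions.\smallskip

\nid \textbf{Question 1.} (Chebyshev's theorem; free groups) \emph{How long is the least common multiple of $k$ independent elements of $\Gamma$? Is the factor $k^2$ necessary?}\smallskip

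\nid \textbf{Question 2.} (Residual finiteness growth) \emph{Can a more economical common multiple improve the exponent $3/2$?}\smallskip

\nid We take the small cancellation condition $C'(\lambda)$ as our notion of independence. For $R=\{r_1,\dots,r_k\}$, set
\[ \HH(R)=\min\Big\{\sum_{i=1}^k 2^{d_i}\norm{r_i}~:~d_i\in\Z_{\geq0},\ \sum_{i=1}^k2^{-d_i}\leq1\Big\}. \]
This is the length, before cancellation, of the shortest iterated commutator that uses each $r_i$ as an entry once. Our first theorem answers Question 1.

\begin{thm}\label{Main}
If $R\subset\Gamma$ is a finite nonempty $C'(\lambda)$ set with $\lambda<1/12$, then
\[ (1-12\lambda)\HH(R)\leq\LL(R)\leq\HH(R). \]
In particular,
\[ (1-12\lambda)\Big(\sum_{r\in R}\norm{r}^{1/2}\Big)^2\leq\LL(R)\leq2\Big(\sum_{r\in R}\norm{r}^{1/2}\Big)^2. \]
\end{thm}

\nid For coprime integers, the logarithm is additive under least common multiples. In a free group that role is played, up to constants, by the square root of length. For random sets the estimate is asymptotically exact.

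\begin{cor}\label{Random}
Let $R$ consist of $k$ independent, uniformly random, cyclically reduced words of length $\ell$, where $\ell\to\infty$ and $\log k=o(\ell)$. If $2^j\leq k<2^{j+1}$, then with probability tending to one,
\[ \LL(R)=(1+o(1))\,(3\cdot2^jk-2\cdot4^j)\,\ell. \]
\end{cor}

\nid The closest earlier work concerns the case in which $R$ is a basis. A common multiple is then a Brunnian word, or a solution of the picture-hanging puzzle \cite{Demaine,Verhoeff}. The shortest such words are the subject of Gartside and Greenwood \cite{GG}. Theorem \ref{Main} gives their length, but we claim no novelty for that value. In that case the rank grows with $k$, and every relator has a letter to itself. In a group of fixed rank all of the relators share the same few letters, and we know of no earlier lower bound that is superlinear in $k$.\smallskip

\nid We derive Theorem \ref{Main} from a statement about arbitrary words. It says that a word of length $n$ survives any set of relations from $R$ that avoids a certain $O(\sqrt n)$ of them.

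\begin{thm}\label{Certificate}
Let $R\subset\Gamma$ be a $C'(\lambda)$ set, finite or infinite, with $\lambda<1/12$. For each nontrivial $w\in\Gamma$, there is a finite subset $S\subset R$ such that
\[ w\notin\ncl{R\smallsetminus S}\quad\text{and}\quad(1-12\lambda)\HH(S)\leq\norm{w}. \]
\end{thm}

\nid For powers, no independence hypothesis is needed. Let $\Psi_m(n)$ be the length of the least common multiple of the $m$th powers of all nontrivial elements of length at most $n$. The next theorem is our version of Chebyshev's estimate.

\begin{thm}\label{Chebyshev}
Set $q=2\rank(\Gamma)-1$. There are constants $c,C>0$, depending only on the rank, such that for all $m\geq13$ and $n\geq1$,
\[ c\,\frac{mq^{2n}}{n}\leq\Psi_m(n)\leq C\,\frac{mq^{2n}}{n}. \]
\end{thm}

\nid We turn to Question 2. Say that $R$ \emph{accounts for $w$} at a homomorphism $\varphi$ if $w\in\ncl{R\cap\ker\varphi}$. For example, $R$ accounts for each of its common multiples at every $\varphi$ that kills a member of $R$. The definition also allows several relators to be used at once.

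\begin{thm}\label{Barrier}
Let $R$ be a $C'(\lambda)$ set with $\lambda<1/12$, each member of which is a power $u^m$ with $\norm u\leq\ell$ and $m\geq1$. Let $w\neq1$ and $Q\geq2$. Suppose that for each prime $p\in(Q/2,Q]$, the set $R$ accounts for $w$ at a proportion at least $\varepsilon$ of the homomorphisms $\Gamma\to\PSL(2,\F_p)$. Then
\[ \norm w\geq c\,(1-12\lambda)\,\frac{\varepsilon^2Q^2}{\ell\,(\log Q)^2}, \]
where $c>0$ depends only on the rank.
\end{thm}

\nid These groups have order at most $Q^3$. So if $\ell$ is polylogarithmic, a law for all groups of order at most $n$ that arises in this way has length at least $n^{2/3-o(1)}$. This is the exponent of the laws in \cite{BT}, and it corresponds to the exponent $3/2$ for $\RF_\Gamma$. For such lists, the answer to Question 2 is negative.\smallskip

\nid We do not determine $\RF_\Gamma$. Theorem \ref{Barrier} says nothing about laws that hold for other reasons, and the gap between $n^{3/2}$ and $n^3$ remains open.\smallskip

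\nid The proof of Theorem \ref{Certificate} has two halves. The first is an inequality for the ranks of the derivatives of a Lie polynomial. It is proved by Lazard elimination, in the order used to build a Huffman code. Ranks of this kind are familiar from Nisan's work on noncommutative computation \cite{Nisan}. The second half bounds the same ranks geometrically, using randomly chosen cochains on the Cayley graph of $\Gamma/\ncl R$.

\paragraph{Article layout.}

Section \ref{Prelim} collects background and the upper bounds. Section \ref{KraftSection} proves the inequality for Lie polynomials, and Section \ref{LoopSection} attaches such polynomials to loops in a graph. Section \ref{CellSection} constructs the cochains. Theorems \ref{Main}, \ref{Certificate} and \ref{Chebyshev} are proved in Section \ref{ProofSection}, and Theorem \ref{Barrier} in Section \ref{BarrierSection}. Section \ref{PrimeSection} gives an application to the prime families of \cite{BM1}.

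\section{Preliminaries}\label{Prelim}

\paragraph{1. Binary trees.}

We use Kraft's theorem in the following form \cite[Ch.~5]{CT}. If nonnegative integers $d_1,\dots,d_k$ satisfy $\sum_i2^{-d_i}\leq1$, then there is a rooted tree with $k$ leaves in which every other vertex has two children and the $i$th leaf has depth at most $d_i$. We set $\HH(\emptyset)=0$.

\begin{lemma}\label{HLemma}
If $\Sigma=\sum_{r\in R}\norm r^{1/2}$, then $\Sigma^2\leq\HH(R)\leq2\Sigma^2$. If $R$ has $k$ members, all of length $\ell$, and $2^j\leq k<2^{j+1}$, then $\HH(R)=(3\cdot2^jk-2\cdot4^j)\ell$.
\end{lemma}

\begin{proof}
The lower bound is the Cauchy--Schwarz inequality. For the upper bound, take the least $d_i$ with $2^{d_i}\geq\Sigma/\norm{r_i}^{1/2}$.

For the last assertion, every integer $d$ satisfies $(2^d-2^j)(2^d-2^{j+1})\geq0$, that is,
\[ 2^d\geq3\cdot2^j-2\cdot4^j\cdot2^{-d}. \]
Sum this over the $d_i$. Equality holds when $2^{j+1}-k$ of the $d_i$ equal $j$ and the rest equal $j+1$.
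\end{proof}

\paragraph{2. Iterated commutators.}

The next lemma is the usual construction, with the tree adapted to the lengths.

\begin{lemma}\label{Upper}
Every finite nonempty set $R$ of nontrivial elements of $\Gamma$ satisfies $\LL(R)\leq3\HH(R)$. If $R$ is a free basis of $\langle R\rangle$, then $\LL(R)\leq\HH(R)$.
\end{lemma}

\begin{proof}
Take $d_i$ realizing $\HH(R)$, and a tree as above. Label the $i$th leaf by $r_i$. If the children of a vertex have labels $g$ and $h$, label the vertex by $[g,h]$. The label of the root lies in each $\ncl{r_i}$ and has length at most $\HH(R)$. It is nontrivial when $R$ is a free basis of $\langle R\rangle$.

In general, let $x,y$ be distinct basis elements of $\Gamma$. Centralizers of nontrivial elements are cyclic and malnormal. So for nontrivial $g,h$, there is $s\in\{1,x,y\}$ with $g'=[g,shs^{-1}]\neq1$, and we use $g'$ as the label. Since
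\[ \norm{g'}+2\leq2(\norm g+2)+2(\norm h+2), \]
the label of the root has length at most $\sum_i2^{d_i}(\norm{r_i}+2)\leq3\HH(R)$.
\end{proof}

\paragraph{3. Small cancellation.}

Let $R$ be a set of nontrivial cyclically reduced words, none of which is a cyclic permutation of another or of the inverse of another. Let $R^*$ be the set of cyclic permutations of the members of $R$ and their inverses. A \emph{piece} is a common prefix of two distinct members of $R^*$. We call $R$ a \emph{$C'(\lambda)$ set} if every piece that is a prefix of $r\in R^*$ has length less than $\lambda\norm r$. Proper powers are allowed in $R$.\smallskip

\nid The one fact we need from small cancellation theory is Greendlinger's lemma \cite[Theorem V.4.4]{LS}. If $R$ is a $C'(\lambda)$ set with $\lambda\leq1/6$, then every nontrivial reduced word in $\ncl R$ contains a prefix of some $r\in R^*$ of length greater than $(1-3\lambda)\norm r$.

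\paragraph{4. Ranks and derivatives.}

Let $V$ be a vector space over $\Q$, with tensor algebra $T(V)$. A \emph{Lie polynomial} is an element of the Lie subalgebra of $T(V)$ generated by $V$. For a linear functional $\phi$ on $V$, define $\partial_\phi\colon T(V)\to T(V)\otimes T(V)$ by
\[ \partial_\phi(v_1\cdots v_n)=\sum_{t=1}^n\phi(v_t)\,v_1\cdots v_{t-1}\otimes v_{t+1}\cdots v_n. \]
With the convention $f(a\otimes b)g=fa\otimes bg$, we have
\[ \partial_\phi(fg)=(\partial_\phi f)g+f(\partial_\phi g). \]
The \emph{rank} of a tensor is the rank of its coefficient matrix with respect to any bases of the two factors. The rank of $\partial_\phi P$ is unchanged if we enlarge $V$ and extend $\phi$.\smallskip

\nid Given a basis $Y$ of $V$ and $y\in Y$, we write $\partial_y$ for the derivative along the functional dual to $y$, and set
\[ \nu_y(P)=\rank\partial_yP. \]
This number is positive exactly when $y$ occurs in $P$. We will compare ranks by passing to initial forms.

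\begin{lemma}\label{Initial}
Let $M$ be a rational matrix, possibly infinite, whose rows and columns carry real weights. Give each entry the sum of the weights of its row and column. Suppose that every nonzero entry has weight at most $\omega_0$, and let $M_0$ be obtained by replacing the entries of smaller weight by zero. Then $\rank M_0\leq\rank M$.
\end{lemma}

\begin{proof}
For $t>0$, multiply each entry of weight $\omega$ by $t^{\omega-\omega_0}$. This rescales rows and columns, so it preserves the rank. As $t\to\infty$, the result converges entrywise to $M_0$. Hence every minor that vanishes for $M$ vanishes for $M_0$.
\end{proof}

\nid We also use Lazard's elimination theorem \cite[Theorem 0.6]{Reu}. For $b\in Y$, the ideal of the free Lie algebra generated by $Y\smallsetminus\{b\}$ has codimension one, and is freely generated by the elements
\[ y_j=(\ad b)^j(y),\qquad y\in Y\smallsetminus\{b\},\quad j\geq0. \]
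By the Poincar\'e--Birkhoff--Witt theorem, the $y_j$ then generate a free associative subalgebra of $T(V)$. Moreover, as $\mu$ ranges over the monomials in the $y_j$ and $i\geq0$, each of the families $\{\mu b^i\}$ and $\{b^i\mu\}$ is a basis of $T(V)$.

\section{Kraft's inequality for Lie polynomials}\label{KraftSection}

\nid For a positive integer $n$, set $\kappa(n)=2^{-\lfloor\log_2n\rfloor}$. The function $\kappa$ is nonincreasing, and $\kappa(n')\geq2\kappa(n)$ whenever $2n'\leq n$.

\paragraph{1. A simple example.}

The idea is easiest to see when $R$ is a basis. This example is not used later.\smallskip

\nid \textbf{Example.} Let $w$ be a nontrivial reduced word on an alphabet $Y$ that becomes trivial when any one letter is deleted. Let $m_y$ count the occurrences of $y^{\pm1}$. We claim that $\sum_y\kappa(m_y)\leq1$, and we argue by induction on length. The claim is clear if $Y$ has one letter.

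Otherwise, let $b$ be a most frequent letter. Its exponent sum is zero, so $w$ is a word in the letters $b^iyb^{-i}$ with $y\neq b$. Identifying all of the letters over each $y$ kills this word. Make these identifications one at a time, and stop just before the word dies. The next identification would join two letters $a',a''$ over some $a\in Y$. One of them, say $a''$, occurs at most $m_a/2$ times. Substitute $a''=ca'$ for a new letter $c$.

The new word is nontrivial and shorter than $w$. It dies if we delete $c$. For each $y\neq a,b$, it also dies if we delete all letters over $y$. Now delete letters for as long as the word survives. What remains contains $c$ and a letter over each $y\neq a,b$. By induction,
\[ 1\geq2\kappa(m_a)+\sum_{y\neq a,b}\kappa(m_y)\geq\sum_y\kappa(m_y). \]

\paragraph{2. The main proposition.}

In general there are no letters to count. We use the ranks $\nu_y$ in place of the multiplicities $m_y$.

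\begin{prop}\label{Kraft}
Let $P$ be a nonzero Lie polynomial in a finite set $Y$. Then some monomial of $P$ has a set of letters $Z$ with
\[ \sum_{y\in Z}\kappa(\nu_y(P))\leq1. \]
\end{prop}

\nid We first treat polynomials that are homogeneous in each variable.

\begin{lemma}\label{Homogeneous}
Let $P$ be a nonzero Lie polynomial that is homogeneous in each variable, and let $Y$ be the set of variables occurring in $P$. Then $\sum_{y\in Y}\kappa(\nu_y(P))\leq1$.
\end{lemma}

\begin{proof}
We induct on the total degree. The assertion is clear if $Y$ has one element. Otherwise, choose $b\in Y$ with $\nu_b(P)$ maximal. Since $P$ has positive degree in another variable, Lazard's theorem expresses it as a Lie polynomial in the elements $y_j$. Each monomial $\mu$ in this expression has two properties. It contains a letter $y_j$ for every $y\neq b$, and the sum of its subscripts is the degree of $P$ in $b$, which is positive.

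Choose real weights $\omega(y_j)$ that are linearly independent over $\Q$ and satisfy $|\omega(y_j)-j^2|<1/2$. Extend $\omega$ additively to monomials. Let $\omega_0$ be the largest weight of a monomial of $P$, and let $P'$ be the part of $P$ of that weight. Then $P'$ is a nonzero Lie polynomial in the $y_j$. It is homogeneous in each of them, and its total degree is less than that of $P$. We claim that
\begin{equation}\label{RankGain}
\nu_y(P)\geq(j+1)\,\nu_{y_j}(P')\quad\text{whenever $y_j$ occurs in $P'$.}
\end{equation}

To see this, we write $\partial_yP$ in the bases $\{\mu b^i\}$ and $\{b^{i'}\mu'\}$. We have
\[ \partial_y(y_l)=\sum_{i+i'=l}(-1)^{i'}\binom li\,b^i\otimes b^{i'}, \]
and $\partial_y(z_l)=0$ for $z\neq y$. By the Leibniz rule, the coefficient of $\mu b^i\otimes b^{i'}\mu'$ in $\partial_yP$ is $(-1)^{i'}\binom{i+i'}{i}$ times the coefficient of the monomial $\mu\,y_{i+i'}\,\mu'$ in $P$.

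Give the row $\mu b^i$ the weight $\omega(\mu)+2ji$, and the column $b^{i'}\mu'$ the weight $\omega(\mu')+2ji'$. A nonzero entry with $i+i'=l$ has weight at most
\[ \omega_0+2jl-\omega(y_l), \]
with equality exactly when it comes from a monomial of $P'$. The quantity $2jl-\omega(y_l)$ is within less than $1/2$ of $j^2-(l-j)^2$. It therefore has a unique maximum, at $l=j$. So the entries of largest weight lie in the $j+1$ blocks with $i+i'=j$. These blocks occupy disjoint sets of rows and disjoint sets of columns, and each is a nonzero multiple of the matrix of $\partial_{y_j}P'$. Lemma \ref{Initial} now gives (\ref{RankGain}).

For each $y\neq b$, choose a letter $y_{j(y)}$ occurring in $P'$. We can arrange that $j(a)\geq1$ for some $a$. By induction and (\ref{RankGain}),
\[ 1\geq\sum_{y\neq b}\kappa\big(\nu_{y_{j(y)}}(P')\big)\geq\kappa(\nu_a(P))+\sum_{y\neq b}\kappa(\nu_y(P)). \]
Finally, $\kappa(\nu_a(P))\geq\kappa(\nu_b(P))$ by the choice of $b$.
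\end{proof}

\begin{proof}[Proof of Proposition \ref{Kraft}]
Give the variables weights that are linearly independent over $\Q$, and let $P'$ be the part of $P$ of largest weight. It is a Lie polynomial, homogeneous in each variable. Let $Z$ be the set of variables occurring in it. For $y\in Z$, the part of $\partial_yP$ of largest weight is $\partial_yP'$. Hence $\nu_y(P')\leq\nu_y(P)$ by Lemma \ref{Initial}. Now apply Lemma \ref{Homogeneous} to $P'$.
\end{proof}

\section{Loops and their leading terms}\label{LoopSection}

\nid In this section $X$ is any connected graph, with a base vertex and a set $E$ of oriented edges. Let $C_1$ be the rational vector space with basis $E$, so that $H_1(X;\Q)\subset C_1$. A \emph{cochain} is a linear functional on $C_1$, and its support is the set of edges on which it is nonzero.

\paragraph{1. The leading term.}

To an edge path $\gamma=e_1^{\epsilon_1}\cdots e_n^{\epsilon_n}$, we attach the noncommutative power series
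\[ M(\gamma)=(1+e_1)^{\epsilon_1}\cdots(1+e_n)^{\epsilon_n}. \]
This defines a homomorphism on $\pi_1(X)$. For a loop $\gamma$, the linear term of $M(\gamma)$ is the homology class $[\gamma]$.

\begin{lemma}\label{Leading}
If $\gamma$ is nontrivial in $\pi_1(X)$, then $M(\gamma)\neq1$, and the lowest homogeneous term $P(\gamma)$ of $M(\gamma)-1$ is a Lie polynomial in elements of $H_1(X;\Q)$.
\end{lemma}

\begin{proof}
Let $\{g_i\}$ be a free basis of $\pi_1(X)$. By the theorem of Magnus \cite[\S\S5.5, 5.7]{MKS}, the substitution $g_i\mapsto1+Z_i$ sends $\gamma$ to $1+P_0(Z_i)+\cdots$, where $P_0$ is a nonzero homogeneous Lie polynomial and the dots denote terms of higher degree. Now put $Z_i=M(g_i)-1=[g_i]+\cdots$. The classes $[g_i]$ are linearly independent, so $P_0([g_i])$ is nonzero and equals $P(\gamma)$.
\end{proof}

\paragraph{2. Two properties.}

The first property bounds ranks by length.

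\begin{lemma}\label{Crossing}
Let $\gamma$ be a nontrivial loop and $\phi$ a cochain. Then $\rank\partial_\phi P(\gamma)$ is at most the number of steps of $\gamma$ along edges in $\supp\phi$.
\end{lemma}

\begin{proof}
Apply $\partial_\phi$ to power series term by term. We have
\[ \partial_\phi(1+e)=\phi(e)\,1\otimes1,\qquad\partial_\phi\big((1+e)^{-1}\big)=-\phi(e)\,(1+e)^{-1}\otimes(1+e)^{-1}. \]
By the Leibniz rule, the coefficient matrix of $\partial_\phi M(\gamma)$ is a sum of matrices of rank one, with one summand for each step in $\supp\phi$. If $P(\gamma)$ has degree $d$, then $\partial_\phi M(\gamma)$ has no terms of total degree less than $d-1$, and its part of degree $d-1$ is $\partial_\phi P(\gamma)$. Apply Lemma \ref{Initial}, weighting each monomial by minus its degree.
\end{proof}

\nid The second property detects membership in a normal subgroup.

\begin{lemma}\label{Ideal}
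Let $g_1,\dots,g_s\in\pi_1(X)$ have linearly independent homology classes. If a nontrivial $\gamma$ lies in their normal closure in $\pi_1(X)$, then $P(\gamma)$ lies in the two-sided ideal of $T(C_1)$ generated by $[g_1],\dots,[g_s]$.
\end{lemma}

\begin{proof}
Only finitely many edges are involved, so we may assume that $X$ is finite. Extend the $[g_i]$ to a basis of $C_1$. Let $\alpha$ be the substitution on power series that sends $[g_i]$ to $M(g_i)-1$ and fixes the other basis vectors. It is the identity to first order. Hence it is an automorphism, and $\alpha^{-1}$ preserves the lowest term of every series.

Let $\beta$ be the substitution that sends each $[g_i]$ to zero and fixes the other basis vectors. The homomorphism $\beta\alpha^{-1}M$ kills each $g_i$, so it kills $\gamma$. In the degree of $P(\gamma)$, this says that $\beta(P(\gamma))=0$.
\end{proof}

\section{Controlling cochains for small cancellation groups}\label{CellSection}

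\nid Fix a $C'(\lambda)$ set $R$ with $\lambda<1/12$, and put $N=\ncl R$. Let $\mathcal T$ be the Cayley tree of $\Gamma$, and let $X=N\backslash\mathcal T$ be the Cayley graph of $\Gamma/N$. Thus $\pi_1(X)=N$.

\paragraph{1. Lines and cells.}

A \emph{line} is a bi-infinite geodesic $\Lambda$ in $\mathcal T$ that reads $\cdots rrr\cdots$ in one of its two directions, for some $r\in R$. From each vertex of $\Lambda$ and in each direction, we can read a member of $R^*$ along $\Lambda$, and this word and vertex determine $\Lambda$. The $C'(\lambda)$ condition shows that $r$ is unique. We call $r$ the \emph{label} of $\Lambda$ and write $|\Lambda|=\norm r$. In these terms, the $C'(\lambda)$ condition and Greendlinger's lemma read as follows.
\begin{itemize}
\item[(a)] Distinct lines $\Lambda,\Lambda'$ overlap in length less than $\lambda\min\{|\Lambda|,|\Lambda'|\}$.
\item[(b)] If a geodesic segment joins distinct vertices in one $N$--orbit, then some line $\Lambda$ overlaps it in length greater than $(1-3\lambda)|\Lambda|$.
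\end{itemize}

\nid A line $\Lambda$ projects to an embedded cycle of length $|\Lambda|$ in $X$. Indeed, vertices of $\Lambda$ at distance $|\Lambda|$ are $N$--equivalent. If the cycle were not embedded, then two distinct vertices of $\Lambda$ at distance at most $|\Lambda|/2$ would be $N$--equivalent. By (a), the line that (b) provides for this segment would be $\Lambda$ itself. This is impossible, as $1-3\lambda>1/2$.\smallskip

\nid A \emph{cell} $c$ is an $N$--orbit of lines. It has a label and a length $|c|$. We orient its cycle and regard $c$ as an element of $H_1(X;\Q)$, with coefficient $\pm1$ on each of its edges. Choose for each cell a based loop $g_c$ that travels to $c$, goes once around it, and returns along the same path. Every conjugate in $\Gamma$ of $r\in R$ is conjugate in $N$ to $g_c^{\pm1}$ for some cell $c$ with label $r$. So for $R'\subset R$, the group $\ncl{R'}$ is the normal closure in $N$ of the loops $g_c$ with labels in $R'$. In particular, the cells span $H_1(X;\Q)$.

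\paragraph{2. Removing cells one at a time.}

\begin{lemma}\label{Peel}
Every finite nonempty set $\CC$ of cells contains a cell $c$ such that fewer than $6\lambda|c|$ of its edges lie on other members of $\CC$.
\end{lemma}

\begin{proof}
Suppose not. Call an edge \emph{shared} if it lies on two members of $\CC$. For $c\in\CC$, let $h(c)$ be the largest integer less than $\lambda|c|$. Since $c$ has a shared edge, (a) gives $h(c)\geq1$. The cell $c$ has more than $6h(c)$ shared edges. On the other hand, at most $6h(c)-1$ edges of $c$ have midpoints at distance less than $3h(c)$, along $c$, from a given midpoint.

We can therefore choose, inductively, lines $\Lambda_0,\Lambda_1,\dots$ over cells $c_0,c_1,\dots\in\CC$, and midpoints $p_0,p_1,\dots$ of edges of $\mathcal T$, such that
\[ p_j,p_{j+1}\in\Lambda_j,\qquad\Lambda_{j+1}\neq\Lambda_j,\qquad3h(c_j)\leq d(p_j,p_{j+1})\leq\tfrac12|\Lambda_j|. \]
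The segments $[p_{j-1},p_j]$ and $[p_j,p_{j+1}]$ meet in a segment that starts at $p_j$ and lies in $\Lambda_{j-1}\cap\Lambda_j$. The point $p_j$ is interior to $\Lambda_{j-1}\cap\Lambda_j$. So by (a), the common segment has length less than both $h(c_{j-1})$ and $h(c_j)$. Removing all of these common segments leaves subsegments $\tau_j\subset[p_j,p_{j+1}]$ with
\[ h(c_j)<|\tau_j|\leq\tfrac12|\Lambda_j|. \]
Their concatenation $\tau_0\tau_1\cdots$ does not backtrack, so it is a geodesic ray.

This ray projects into a finite subgraph of $X$, so two of its vertices are $N$--equivalent. By (b), some line $\Lambda$ meets the ray in a segment $s$ with $|s|>(1-3\lambda)|\Lambda|$. Consider the $\tau_j$ that overlap $s$ in positive length. If $\Lambda_j\neq\Lambda$, then by (a) the overlap is shorter than $\lambda|\Lambda|$ and is not all of $\tau_j$. This can happen only for the first and the last of these segments. Since consecutive lines are distinct, it follows that at most one of these segments has $\Lambda_j=\Lambda$. Hence
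\[ |s|\leq\big(\tfrac12+2\lambda\big)|\Lambda|<(1-3\lambda)|\Lambda|, \]
a contradiction.
\end{proof}

\nid In particular, every finite nonempty set of cells contains a cell with an edge that lies on none of the others. This gives the following well known fact.

\begin{cor}\label{Basis}
The cells form a basis of $H_1(X;\Q)$.
\end{cor}

\paragraph{3. Dual cochains.}

We now construct cochains dual to a given set of cells whose supports are, on average, rarely visited by a given loop. For a function $m$ on the edges and $E'\subset E$, write $m(E')=\sum_{e\in E'}m(e)$.

\begin{prop}\label{Dual}
Let $c_1,\dots,c_n$ be distinct cells, and let $m\colon E\to[0,\infty)$ have finite support. There are cochains $\phi_1,\dots,\phi_n$ with $\phi_a(c_j)=\delta_{aj}$ and
\[ \sum_{a=1}^n|c_a|\,m(\supp\phi_a)\leq\frac{m(E)}{1-12\lambda}. \]
\end{prop}

\begin{proof}
Let $E_j$ be the set of edges of $c_j$ that lie on none of $c_1,\dots,c_{j-1}$. Applying Lemma \ref{Peel} repeatedly, we can order the cells so that
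\begin{equation}\label{Free}
|E_j|>(1-6\lambda)|c_j|\quad\text{for all $j$.}
\end{equation}
The sets $E_j$ are pairwise disjoint. Choose $e_j\in E_j$ uniformly and independently at random. We seek $\phi_a$ supported in $\{e_1,\dots,e_n\}$. The edge $e_i$ does not lie on $c_j$ when $i>j$. So the condition $\phi_a(c_j)=\delta_{aj}$ reads
\[ \pm\phi_a(e_j)=\delta_{aj}-\sum_{i<j,\ e_i\in c_j}\pm\phi_a(e_i), \]
where the signs are the coefficients of the edges in $c_j$. This triangular system has a unique solution. Moreover, whether $\phi_a(e_j)$ vanishes depends only on $e_1,\dots,e_{j-1}$.

Let $W_j$ be the sum of $|c_a|$ over those $a$ with $\phi_a(e_j)\neq0$. Then $W_j$ is independent of $e_j$, and
\[ W_j\leq|c_j|+\sum_{i<j,\ e_i\in c_j}W_i. \]
We claim that $\E W_j\leq|E_j|/(1-12\lambda)$. Assuming this for all smaller indices, we obtain
\[ \E W_j\leq|c_j|+\sum_{i<j}\frac{|E_i\cap c_j|}{|E_i|}\,\E W_i\leq|c_j|+\frac{|c_j|-|E_j|}{1-12\lambda}\leq\frac{|E_j|}{1-12\lambda}, \]
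where the last step is (\ref{Free}). This proves the claim. Using independence once more,
\[ \E\sum_a|c_a|\,m(\supp\phi_a)=\sum_j\E\big(W_j\,m(e_j)\big)=\sum_j\frac{m(E_j)}{|E_j|}\,\E W_j\leq\frac{m(E)}{1-12\lambda}. \]
Some choice of the $e_j$ does at least as well as the average.
\end{proof}

\section{Proofs of Theorems \ref{Main}, \ref{Certificate} and \ref{Chebyshev}}\label{ProofSection}

\paragraph{1. Proof of Theorem \ref{Certificate}.}

If $w\notin N$, take $S=\emptyset$. Otherwise $w$ labels a nontrivial loop of length $\norm w$ in $X$. By Lemma \ref{Leading} and Corollary \ref{Basis}, its leading term $P$ is a nonzero Lie polynomial in a finite set $\CC$ of cells.

Let $m(e)$ be the number of times that the loop crosses $e$, in either direction. Proposition \ref{Dual} provides cochains $\phi_c$ dual to the cells $c\in\CC$. Then $\partial_{\phi_c}P=\partial_cP$, so Lemma \ref{Crossing} gives $\nu_c(P)\leq m(\supp\phi_c)$. Therefore
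\begin{equation}\label{Total}
\sum_{c\in\CC}|c|\,\nu_c(P)\leq\frac{\norm w}{1-12\lambda}.
\end{equation}

By Proposition \ref{Kraft}, there is a monomial of $P$ whose set of letters $Z\subset\CC$ satisfies
\[ \sum_{c\in Z}2^{-d_c}\leq1,\quad\text{where }d_c=\lfloor\log_2\nu_c(P)\rfloor. \]
Let $S$ be the set of labels of the cells in $Z$. Choosing one cell of $Z$ for each label, we see from (\ref{Total}) that
\[ \HH(S)\leq\sum_{c\in Z}2^{d_c}|c|\leq\frac{\norm w}{1-12\lambda}. \]

Suppose that $w\in\ncl{R\smallsetminus S}$. Then $w$ lies in the normal closure in $N$ of finitely many loops $g_c$ with labels outside $S$. Extend the set of all cells to a basis of $C_1$. By Lemma \ref{Ideal}, every monomial of $P$ contains a cell whose label is outside $S$. This contradicts the choice of $Z$. \qed

\paragraph{2. Proof of Theorem \ref{Main}.}

Let $w$ be a common multiple of $R$, and let $S$ be given by Theorem \ref{Certificate}. Since $w\in\ncl r$ for every $r\in R$, we must have $S=R$. This gives the lower bound.

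The members of $R$ are loops in $X$ that represent distinct cells. By Corollary \ref{Basis}, their homology classes are linearly independent. So the free group $\langle R\rangle$ has rank $|R|$, and $R$ is a free basis of it. Lemma \ref{Upper} gives the upper bound, and Lemma \ref{HLemma} gives the last assertion. \qed

\paragraph{3. Proof of Corollary \ref{Random}.}

Fix $\lambda>0$ and $0<d<\lambda/2$. A collection of at most $q^{d\ell}$ random cyclically reduced words of length $\ell$, where $q=2\rank(\Gamma)-1$, is a $C'(\lambda)$ set with probability tending to one \cite[Proposition 10]{Oll}. Under our hypothesis this applies for every $\lambda>0$. Now use Theorem \ref{Main} and Lemma \ref{HLemma}. \qed

\paragraph{4. Proof of Theorem \ref{Chebyshev}.}

All constants here depend only on the rank. The number of cyclically reduced words of length $j$ is comparable to $q^j$, and $O(q^{j/2})$ of them are proper powers. So the number of conjugacy classes of length $j$ is comparable to $q^j/j$.

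Normal closures depend only on conjugacy classes. By Lemmas \ref{HLemma} and \ref{Upper},
\[ \Psi_m(n)\leq6\Big(\sum_{j=1}^nO(q^j/j)\sqrt{mj}\Big)^2=O(mq^{2n}/n). \]

For the lower bound, choose a cyclically reduced representative $u$ for each conjugacy class of length $n$, up to inversion. Let $R$ consist of the words $u^m$. Distinct members of $R^*$ are $m$th powers of distinct words of length $n$, so every piece has length less than $n$. Thus $R$ is a $C'(1/m)$ set, and its cardinality $k$ is comparable to $q^n/n$. Theorem \ref{Main} gives
\[ \Psi_m(n)\geq\LL(R)\geq(1-12/m)\,k^2mn\geq\tfrac1{13}\,k^2mn, \]
as required. \qed

\section{Proof of Theorem \ref{Barrier}}\label{BarrierSection}

\nid In this section, constants depend only on the rank $\rho$ of $\Gamma$. Each homomorphism $\Gamma\to\PSL(2,\F_p)$ has the same number of lifts to $\SL(2,\F_p)$, so we may compute proportions in the latter group.

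\paragraph{1. How often a power vanishes.}

\begin{lemma}\label{Trace}
Let $u\in\Gamma$ be nontrivial and let $t\in\F_p$. The proportion of homomorphisms $\varphi\colon\Gamma\to\SL(2,\F_p)$ with $\tr\varphi(u)=t$ is $O(\norm u/p)$.
\end{lemma}

\begin{proof}
Each matrix with nonzero lower left entry has a unique expression
\[ \begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\b&1\end{pmatrix}\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad b\neq0. \]
The remaining matrices form a proportion $1/(p+1)$ of the group. In these coordinates, $\tr\varphi(u)$ is a polynomial of degree at most $3\norm u$ in $3\rho$ variables. It is not constant, because nontrivial word maps on $\SL(2)$ are dominant in every characteristic \cite{Borel}. Hence it takes the value $t$ at no more than $3\norm up^{3\rho-1}$ points.
\end{proof}

\nid Let $\delta_p(r)$ be the proportion of homomorphisms $\Gamma\to\PSL(2,\F_p)$ that kill $r$.

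\begin{lemma}\label{Average}
If $u\neq1$, $m\geq1$ and $Q\geq2$, then $\sum_{Q/2<p\leq Q}\delta_p(u^m)=O(\norm u\sqrt m)$.
\end{lemma}

\begin{proof}
Suppose that $g\in\SL(2,\F_p)$ and $g^m=\pm1$. An eigenvalue $\zeta$ of $g$ satisfies $\zeta^{2m}=1$, and also $\zeta^{p-1}=1$ or $\zeta^{p+1}=1$. So the trace of $g$ takes at most $\gcd(2m,p-1)+\gcd(2m,p+1)$ values. Moreover,
\[ \sum_{n=1}^{\lfloor Q\rfloor+1}\gcd(2m,n)\leq\sum_{d\mid2m}d\cdot\frac{Q+1}{d}\leq2\sqrt{2m}\,(Q+1). \]
The result follows from Lemma \ref{Trace}.
\end{proof}

\paragraph{2. The lower bound.}

Let $S$ be the set that Theorem \ref{Certificate} provides for $w$. If $R$ accounts for $w$ at $\varphi$, then $R\cap\ker\varphi$ is not contained in $R\smallsetminus S$. In other words, $\varphi$ kills a member of $S$. Thus
\[ \sum_{r\in S}\delta_p(r)\geq\varepsilon \]
for each prime $p\in(Q/2,Q]$. By Chebyshev's theorem, there are at least $c_0Q/\log Q$ such primes, for some $c_0>0$.

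For $r=u^m\in R$, we have $\norm r=m\norm u$, and so $\norm u\sqrt m\leq\sqrt\ell\,\norm r^{1/2}$. We sum over the primes and apply Lemmas \ref{Average} and \ref{HLemma} to obtain
\[ \frac{c_0\,\varepsilon Q}{\log Q}\leq C\sqrt\ell\sum_{r\in S}\norm r^{1/2}\leq C\sqrt{\ell\HH(S)}\leq C\sqrt{\frac{\ell\norm w}{1-12\lambda}}. \]
Squaring completes the proof. \qed

\paragraph{3. Sharpness.}

When the rank is at least three, Theorem \ref{Barrier} is sharp up to a power of $\log Q$. Let $x,y,z$ be distinct basis elements, and let $Q\geq2$ be an integer. Choose $Q$ distinct positive words $v$ in $x,y$ of length $n=\lceil\log_2Q\rceil$, and let $R$ consist of the words $(zv)^{14}$. As in the proof of Theorem \ref{Chebyshev}, this is a $C'(1/14)$ set. It has a common multiple $w$ of length $O(Q^2\log Q)$.

Fix a prime $p\in(Q/2,Q]$. For a random $\varphi\colon\Gamma\to\SL(2,\F_p)$, let $A$ count the words $v$ with $\tr\varphi(zv)=0$. If $A>0$, then $\varphi$ kills a member of $R$ in $\PSL(2,\F_p)$. Each $\varphi(zv)$ is uniformly distributed, so $\E A$ is bounded below by a positive constant.

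If $\varphi(v)\neq\pm\varphi(v')$, then the two trace conditions are independent linear conditions on $\varphi(z)$. They have at most $2p$ common solutions of determinant one. For $v\neq v'$, the event $\varphi(v)=\pm\varphi(v')$ has probability $O(n/p)$ by Lemma \ref{Trace}, and it is independent of $\varphi(z)$. Hence $\E A^2=O(n)$. By the Cauchy--Schwarz inequality, $R$ accounts for $w$ at a proportion at least $c/\log Q$ of the homomorphisms.

\section{Prime families}\label{PrimeSection}

\nid We close by returning to finite index subgroups. In the terminology of \cite{BM1}, normal subgroups $\Delta_1,\dots,\Delta_k$ of finite index form a \emph{prime family} if the Chinese Remainder Theorem holds for them. That is,
\[ \Gamma/\Lambda_k\cong\prod_{j=1}^k\Gamma/\Delta_j,\qquad\text{where }\Lambda_k=\bigcap_{j=1}^k\Delta_j. \]
Write $\sys(\Delta)$ for the least length of a nontrivial element of $\Delta$. For a prime family in $\Z$, the systole of $\Lambda_k$ is the product of the systoles of the $\Delta_j$. The optimal general bound in a free group is as follows.

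\begin{thm}\label{Prime}
Any nontrivial normal subgroups $\Delta_1,\dots,\Delta_k$ of $\Gamma$ satisfy
\[ \sys(\Lambda_k)\leq6\Big(\sum_{j=1}^k\sys(\Delta_j)^{1/2}\Big)^2. \]
If the rank is at least three, then for every $k$ there is a prime family with
\[ \sys(\Lambda_k)\geq\frac12\Big(\sum_{j=1}^k\sys(\Delta_j)^{1/2}\Big)^2. \]
\end{thm}

\begin{proof}
For the first assertion, choose a shortest nontrivial element of each $\Delta_j$, and apply Lemmas \ref{HLemma} and \ref{Upper}.

For the second, let $x,y,z$ be distinct basis elements. Choose words $u_1,\dots,u_k$ in $x,y$, of a common length $\ell\geq50$, that form a $C'(1/100)$ set and are not proper powers. Long random words have these properties. Set $r_j=zu_j$ and $R=\{r_1,\dots,r_k\}$. A piece for $R$ consists of at most two pieces for the $u_j$ and at most one letter $z^{\pm1}$. So $R$ is a $C'(1/24)$ set.

Choose distinct primes $p_1,\dots,p_k$. The group $\Gamma/\ncl{r_j}$ is free, and hence is residually a finite $p_j$--group. So there is a normal subgroup $\Delta_j\supset\ncl{r_j}$, of index a power of $p_j$, in which every element of length less than $\LL(R)$ lies in $\ncl{r_j}$. The indices are pairwise coprime, so the $\Delta_j$ form a prime family.

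A nontrivial element of $\Lambda_k$ of length less than $\LL(R)$ would be a common multiple of $R$, which is impossible. By Theorem \ref{Main},
\[ \sys(\Lambda_k)\geq\LL(R)\geq\frac12\Big(\sum_{j=1}^k\norm{r_j}^{1/2}\Big)^2. \]
Since $\sys(\Delta_j)\leq\norm{r_j}$, the theorem follows.
\end{proof}

\end{document}
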